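\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\title[Blow-up with reaction terms $\mp u\,h(v)$]
{Finite Time Blow-up for the Reaction-Diffusion System\\ with Reaction Terms $\mp u\,h(v)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that solutions of the system $\pa_tu-d_1\Delta u=-uh(v)$, $\pa_tv-d_2\Delta v=uh(v)$ with Neumann conditions can blow up in finite time whenever $d_2>d_1$, although $u$ is bounded and the total mass is conserved. This answers in the negative the question of global existence for an arbitrary rate function $h$. For each $\beta>d_2/(d_2-d_1)$, such an $h$ is obtained by smoothly lowering $\exp(v^\beta)$ on a set of arbitrarily small measure. The proof pairs each equation with a solution of its dual problem. One pairing is driven to infinity by a fixed point argument, and the other shows that the fuel $u$ is not exhausted meanwhile. Finally, we use $L^p$-maximal regularity for the dual problem to prove global existence in the limit case $\beta=d_2/(d_2-d_1)$, provided the dimension $N$ satisfies $N(d_2-d_1)\le 2d_1$.
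\end{abstract}
\maketitle

\section{Introduction}
The simplest description of an exothermic reaction in a mixture at rest consists of the balance laws for the fuel and for the thermal energy,
\[
\pa_t c+\operatorname{div} j=-r,\qquad \pa_t e+\operatorname{div} q=Qr .
\]
Here $c$ is the fuel concentration, $e$ is proportional to the temperature, $r\ge0$ is the reaction rate and $Q>0$ is the heat of reaction. Suppose that the fluxes $j$ and $q$ obey the laws of Fick and Fourier, and that the reaction is of first order in the fuel. In suitable units, the fuel $u$ and the temperature $v$ in an insulated vessel $\Omega\subset\R^N$ then satisfy
\begin{equation}\label{sys}
\left.
\begin{array}{rcll}
\pa_tu-d_1\Delta u&=&-u\,h(v)&\text{ on }(0,T^*)\times\Omega,\\[1mm]
\pa_tv-d_2\Delta v&=&u\,h(v)&\text{ on }(0,T^*)\times\Omega,\\[1mm]
\pa_\nu u\;=\;\pa_\nu v&=&0&\text{ on }(0,T^*)\times\pa\Omega,\\[1mm]
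(u,v)(0,\cdot)&=&(u_0,v_0)&\text{ on }\Omega,
\end{array}\right\}
\end{equation}
with a rate function $h\ge0$. The solution stays nonnegative, $u$ is bounded, and $\int_\Omega(u+v)$ is constant. The question is whether these properties keep the temperature finite. What is known depends on the Lewis number $\gamma=d_2/d_1$.
\begin{enumerate}
\item[(i)] {\it Equal diffusivities.} If $\gamma=1$, then $u+v$ solves the heat equation, and $v$ is bounded for every $h$.
\item[(ii)] {\it Fast fuel.} If $\gamma<1$, the heat kernel of the second equation in $\R^N$ is dominated by a multiple of that of the first. As observed by Martin and Pierre \cite{MP}, this again bounds $v$ for every $h$.
\item[(iii)] {\it Fast heat.} If $\gamma>1$, an approaching flame heats the fresh mixture before it deprives it of fuel. All global existence results for large data in this case restrict the growth of $h$.
\end{enumerate}

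The problem goes back to R.~H.~Martin, who posed it for powers $h(v)=v^\beta$. Small powers were treated by Alikakos \cite{Al} and all powers by Masuda \cite{Ma}. Haraux and Youkana \cite{HY} allowed any subexponential growth. The rate $e^v$ was handled by Barabanova \cite{Ba} under a size condition on $u_0$, and by Herrero, Lacey and Vel\'azquez \cite{HLV} for large data in $\R^N$. Very recently, Douaifia and Abdelmalek \cite{DA} obtained global bounded solutions in convex domains for rates growing like $\exp(v^\beta)$ with $\beta<d_2/(d_2-d_1)$. To our knowledge, it has remained open whether \eqref{sys} needs any condition on $h$ at all. We refer to \cite{Pi} and \cite[Section 33]{QS} for accounts of the problem.

Blow-up does occur in other systems with control of mass, as Pierre and Schmitt \cite{PS} have shown. Such examples are found by prescribing a singular solution and reading off the reaction terms from it. This procedure is of little help for \eqref{sys}, where the quotient $(\pa_tv-d_2\Delta v)/u$ would have to be constant on every level set of $v$.

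In the present paper we show that \eqref{sys} can blow up for every $\gamma>1$. Our argument resembles the duality method for triangular systems, which was introduced in \cite{HMP} and extended to anisotropic diffusion with advection by Bothe, Fischer, Pierre and Rolland \cite{BFPR}. Its principle is to test the equations with solutions of a dual linear problem, so that the unknown reaction term drops out and one component is estimated by the other. In \cite{BFPR} the dual data lie in $L^{p'}$ with $p'>1$. This gives $L^p$-bounds for all finite $p$, and hence global existence under polynomial growth. We take a Dirac mass as dual datum and compare the two resulting heat kernels: the heat received at a point bounds the fuel lost there. This yields a lower bound for $u$ which needs no detailed knowledge of the solution. The singularity can then be produced by a topological argument.

We also use the duality method itself, in its $L^p$-form. It gives global existence at the limit exponent $\beta=d_2/(d_2-d_1)$, which is not covered by \cite{DA}, under a condition on the dimension.

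\section{Main Results}
Throughout, $\Omega$ is a product of $N$ bounded open intervals, or $\Omega=\R^N$. In the first case we extend solutions to $\R^N$ by successive reflections. We assume
\begin{enumerate}[\bf (H1)]
\item $d_1,d_2>0$, and $u_0,v_0\in L^\infty(\Omega)$ are nonnegative;
\item $h\in C^1([0,\infty))$ is nonnegative.
\end{enumerate}
Then \eqref{sys} has a unique maximal classical solution which is bounded on compact subintervals of $[0,T^*)$; see \cite{Pi,QS}. It satisfies $0\le u\le\|u_0\|_\infty$ and $v\ge\inf v_0$, and $\|v(t)\|_\infty\to\infty$ as $t\to T^*$ if $T^*<\infty$. We write
\[
\mu=u\,h(v),\qquad \gamma=\frac{d_2}{d_1},\qquad
\Gamma(s,x)=(4\pi s)^{-N/2}e^{-|x|^2/(4s)},
\]
and, for $\gamma>1$,
\[
\beta_*=\frac{d_2}{d_2-d_1}=\frac{\gamma}{\gamma-1}.
\]
Our main result is the following.

\begin{theorem}\label{thm}
Let $d_2>d_1>0$, $\beta>\beta_*$ and $\eps>0$. There exist a function $h\in C^1([0,\infty))\cap C^\infty((0,\infty))$ with
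\[
0<h(y)\le e^{y^\beta}\quad\text{for all }y\ge0,\qquad
\big|\{y\ge0:\ h(y)\ne e^{y^\beta}\}\big|<\eps,
\]
a constant $u_0>0$, and a smooth bounded $v_0\ge1$ satisfying the boundary condition, such that the solution of \eqref{sys} blows up in finite time.
\end{theorem}

The solution depends on $x_1$ only, so the theorem also holds in every cylinder $(-\ell,\ell)\times\omega$. Since $v\ge1$, one may change $h$ on $[0,1)$, for instance to have $h(0)=0$.

The following picture motivates the proof. We cut narrow notches into the graph of $e^{y^\beta}$, just above the temperatures $\theta_n=n^{1-\alpha}$. Each notch delays the reaction, so that there is a flame of temperature $\theta_n$ for every $n$, much faster than the preceding one. These flames approach one point, and each is overtaken by the next shortly before it arrives. The $n$-th flame heats that point by about $n^{-\alpha}$ and removes only about $n^{-\alpha\gamma}$ of its fuel. For $1/\gamma<\alpha<1$ the first series diverges and the second converges. The depths of the notches determine the timing.

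We never have to describe these flames precisely. We first prescribe finitely many values of a dual pairing of $v$, and attain them by Brouwer's theorem (Proposition \ref{approx}). Theorem \ref{thm} follows by a passage to the limit.

For the growth $e^{v^2}$, which is the usual test case, we obtain an exact condition on the diffusivities.

\begin{corollary}\label{cor}
Let $N\le2$ and $d_1,d_2>0$. The solution of \eqref{sys} is global for all data satisfying {\bf (H1)-(H2)} with $h(y)\le e^{y^2}$ if and only if $d_2\le2d_1$.
\end{corollary}

The case of equality rests on the next result.

\begin{proposition}\label{crit}
Assume {\bf (H1)-(H2)} and $0<N(d_2-d_1)\le2d_1$. If $h(y)\le K\exp(Ky^{\beta_*})$ for some $K>0$ and all $y\ge0$, then $T^*=\infty$.
\end{proposition}

\begin{remark}
The function $h$ of Theorem \ref{thm} is not monotone, and the depths of its notches are not explicit. We do not decide whether blow-up occurs for an increasing $h$, in particular for the unmodified rate $e^{y^\beta}$. Nor do we treat $\beta=\beta_*$ when $N(d_2-d_1)>2d_1$.
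\end{remark}

\section{Large temperatures for an approximate system}\label{S3}
In this section $N=1$. After a rescaling and a translation of $x$ we have $d_2=1$, $d_1=1/\gamma$ and $\Omega=(-\ell,\ell)$. The reflected solution then also covers the case $\Omega=\R$.

\subsection*{Scales}
Since $\beta(1-1/\gamma)>1$, we can fix $\alpha\in(1/\gamma,1)$ with $q:=\beta(1-\alpha)\in(1,2)$, and then $\eta>0$ with $1+\eta<\alpha\gamma$. We set $\delta=1/30$, $M=4+4\sqrt\gamma$ and
\begin{gather*}
\theta_n=n^{1-\alpha},\qquad \eps_n=\theta_n-\theta_{n-1},\qquad
\kappa_n=n^{-2},\qquad \theta_{n,i}=\theta_{n-1}+i\kappa_n,\\
\tau_\xi=e^{-\xi^q}\quad(\xi>0\text{ real}),\qquad
L(s)=\log(1/s),\qquad R(s)=\sqrt s\,L(s)^3 .
\end{gather*}
Thus $\eps_n\sim(1-\alpha)n^{-\alpha}$ and $e^{\theta_n^\beta}=1/\tau_n$.

The construction starts at an integer $m$, and always $n\ge m$. All statements below hold if $m$ is large enough, depending only on $\gamma,\beta,\alpha,\eta,\ell$. We write $A\ll B$ if $A\le C_jn^{-j}B$ for every $j$, where $C_j$ is independent of $m$, $n$ and the parameter $\lambda$ introduced below. Because $1<q<2$, we have for fixed real numbers $a,a'$
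\begin{equation}\label{scales}
\tau_{n+a'}\ll\tau_{n+a}\ \text{ if }a<a',\qquad
L(\tau_{n+a})\sim n^q,\qquad
\tau_{n+a}\,\tau_{n+a'}^{-1/2}\sim\tau_{n+2a-a'}^{1/2}.
\end{equation}
In particular, powers of $n$ and of $L$ do not affect the relation $\ll$. We work on $[0,T]$, where
\[
T=\tau_{m-1+\delta},\qquad t_n=T-\tau_{n+\delta}\quad(n\ge m-1),
\]
so that $t_{m-1}=0$.

\subsection*{Rate functions and data}
Let $\lambda=(\lambda_n)_{n\ge m}$ with $\lambda_n\in[0,1]$, and put
\[
g_m=\kappa_m,\qquad g_n=(1-\lambda_n)\kappa_n+\lambda_n/\tau_{n-1-4\delta}\quad(n>m).
\]
By \eqref{scales},
\begin{equation}\label{gate}
\kappa_n\le g_n\le1/\tau_{n-1-4\delta},\qquad g_n\tau_{n-1-3\delta}\ll1 .
\end{equation}
Fix $\zeta\in C_0^\infty((0,8);[0,1])$ which equals $1$ on $[1,7]$ and is nonincreasing on $[7,8]$. Define $h=h_\lambda$ by $h(y)=e^{y^\beta}$ on $[0,\theta_{m-1}]$ and
\[
h(y)=e^{y^\beta}-\zeta\Big(\frac{y-\theta_{n-1}}{\kappa_n}\Big)\big(e^{y^\beta}-g_n\big)
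\quad\text{on }[\theta_{n-1},\theta_n].
\]
Then $0<h(y)\le e^{y^\beta}$. Since $10\kappa_n\le\eps_n$ and $\kappa_n\theta_n^{\beta-1}\to0$, we also have
\begin{equation}\label{h}
\left.
\begin{array}{l}
h=g_n\text{ on }[\theta_{n,1},\theta_{n,7}],\qquad h\ge g_n\text{ on }[\theta_{n-1},\theta_n],\\[1mm]
h\text{ is nondecreasing on }[\theta_{n,1},\theta_n],\\[1mm]
\kappa_n\le h\le2/\tau_{n-1}\text{ on }[0,\theta_{n,7}],\qquad
h\ge1/(2\tau_n)\text{ on }[\theta_n-2\kappa_n,\theta_n].
\end{array}\right\}
\end{equation}
The first parameter $\lambda_m$ enters through the data. Let $\varphi\in C_0^\infty((R(T),4R(T));[0,1])$ be equal to $1$ on $[2R(T),3R(T)]$, and set
\[
u_0=M,\qquad v_0=\theta_{m-1}-1+\lambda_m(1+\eps_m)\varphi\quad\text{on }\Omega .
\]
Then $v_0\le\theta_m$, $u\le M$ and $v\ge\theta_{m-1}-1\ge1$.

If $\lambda_n=0$, then $g_n=\kappa_n$ and $v_0\le\theta_{n-1}$. As $MT\le1$, comparison with $\theta_{n,1}+M\kappa_nt$ shows that
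\begin{equation}\label{closed}
\lambda_n=0\quad\Longrightarrow\quad T^*>T\ \text{ and }\ v\le\theta_{n,2}\text{ on }[0,T]\times\R .
\end{equation}
In the rest of this section only finitely many $\lambda_n$ are nonzero. The solution is therefore smooth and bounded on $[0,T]\times\R$.

\subsection*{The dual problems}
The functions
\[
\Psi_1(t,x)=\Gamma\big((T-t)/\gamma,x\big),\qquad \Psi_2(t,x)=\Gamma(T-t,x)
\]
solve $-\pa_t\Psi_i-d_i\pa_x^2\Psi_i=0$ with the Dirac mass at the origin as final datum. The pairings $U(t)=\int_\R u\Psi_1\,dx$ and $V(t)=\int_\R v\Psi_2\,dx$ satisfy
\begin{equation}\label{dual}
U'=-\int_\R\mu\Psi_1,\qquad V'=\int_\R\mu\Psi_2,\qquad
\Psi_1=\sqrt\gamma\,\exp\Big(-\frac{(\gamma-1)x^2}{4(T-t)}\Big)\Psi_2 .
\end{equation}

\begin{proposition}\label{approx}
For every $n_*\ge m$ there is a $\lambda$, with $\lambda_n=0$ for $n>n_*$, such that
\[
G_n(\lambda):=V(t_n)-(\theta_n-1)=0\qquad\text{for }m\le n\le n_* .
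\]
\end{proposition}

We note first that distant regions do not contribute to the pairings. Indeed, $\int_\Omega v\le2\ell(M+\theta_m)$ and $\int_0^T\!\int_\Omega\mu\le2\ell M$. Let $E_t=\{|x|\ge\sqrt s\,L(s)\}$ with $s=T-t$. By periodicity and Gaussian decay,
\begin{equation}\label{tail}
\int_{E_t}(u\Psi_1+v\Psi_2)\ll1\quad\text{if }s\le\tau_{n-2},\qquad
\int_{t_{n-1}}^{t_n}\int_{E_t}\mu\Psi_2\ll1 .
\end{equation}
In particular $G_{m-1}:=V(0)-(\theta_{m-1}-1)$ satisfies $0\le G_{m-1}\le\eps_m/2$. Low temperatures do not contribute either, since by \eqref{h}
\begin{equation}\label{low}
\int_{t_{n-1}}^{t_n}\int_{\{v\le\theta_{n,7}\}}\mu\Psi_i
\le\frac{2M\tau_{n-1+\delta}}{\tau_{n-1}}\ll1,\qquad i=1,2 .
\end{equation}

The comparison of the heat kernels takes the following form. Let
\[
Z_n=\big\{(t,x):\ 0\le t<T,\ \ T-t\le\tau_{n-3/2},\ \ |x|\le\tau_{n-3/2}^{1/2}\big\}.
\]

\begin{lemma}\label{fuel}
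Suppose that $n\le m+1$, or that $G_{n-2}=0$ and $U(t_{n-2})\ge M-1$. Then
\begin{equation}\label{F}
v\ge\theta_n-1-4\eps_n\ \text{ on }Z_n,\qquad
u\ge2\ \text{ on }Z_n\cap\{v\le\theta_n+2\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar t=0$ if $n\le m+1$ and $\bar t=t_{n-2}$ otherwise. Let $\bar u,\bar v$ solve the two equations without reaction terms, with the values of $u,v$ at time $\bar t$. Test the equations for $\bar u-u$ and $v-\bar v$ with their backward heat kernels. Both equations have the source $\mu\ge0$, and $\Gamma(s/\gamma,\cdot)\le\sqrt\gamma\,\Gamma(s,\cdot)$. Hence, as in \cite{MP},
\begin{equation}\label{MP}
0\le\bar u-u\le\sqrt\gamma\,(v-\bar v)\qquad\text{for }t\ge\bar t .
\end{equation}
We claim that $\bar u\ge M-2$ and $\bar v\ge\theta_n-1-4\eps_n$ on $Z_n$. For $n\le m+1$ this follows from the choice of the data. Otherwise let $S=\tau_{n-2+\delta}$. For $(T-s,x)\in Z_n$ and $|y|\le\sqrt S\,L(S)$ we have
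\[
\Gamma\big(d_i(S-s),x-y\big)\ge(1-\omega)\,\Gamma(d_iS,y),\qquad
\omega=CL(S)^2(\tau_{n-3/2}/S)^{1/2}\ll1 .
\]
Together with \eqref{tail}, this gives $\bar u\ge U(t_{n-2})-1$ and $\bar v\ge V(t_{n-2})-\eps_n$ on $Z_n$. The claim follows because $\eps_{n-1}\le2\eps_n$. Now \eqref{MP} yields $v\ge\bar v$, and $u\ge M-2-4\sqrt\gamma=2$ wherever $v\le\theta_n+2$.
\end{proof}

The next lemma says that a hot point in a previously cold interval is not isolated: the solution is hot on one whole side of it. It is a quantitative relative of the level curve arguments of Nickel \cite{Ni}, and it is the reason for working in one dimension.

\begin{lemma}\label{plateau}
Let $0\le t_0<t\le\min\{t_0+\sigma,T\}$, $0<d<D$ and $0<y_0<y_1(1-2e^{-d^2/(4\sigma)})$. Let $Y$ solve $Y'=Mh(Y)$ on $[0,\sigma]$ with $Y(0)=y_1$. Assume that $v(t_0,\cdot)\le y_1$ on $[-D,D]$ and that $v(t,x)>Y(\sigma)$ for some $|x|\le D-d$. Then $v(t,\cdot)>y_0$ on $[-D+d,x]$ or on $[x,D-d]$.
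\end{lemma}

\begin{proof}
Otherwise there are $x_1<x<x_2$ in $[-D+d,D-d]$ with $v(t,x_i)\le y_0$. Let $B$ be a Brownian motion with generator $\pa_x^2$. Since $\mu\ge0$, the process $v(t-r,x_i+B_r)$, $0\le r\le t-t_0$, is a nonnegative supermartingale. It therefore reaches $y_1$ with probability at most $y_0/y_1$. Moreover, $|B_r|$ reaches $d$ with probability at most $2e^{-d^2/(4\sigma)}$. The sum of these numbers is less than $1$. So there are continuous paths $\xi_i:[t_0,t]\to(-D,D)$ with $\xi_i(t)=x_i$ along which $v<y_1$.

Let $t_*$ be the last time at which the two paths meet, and $t_*=t_0$ if they do not meet. On the parabolic boundary of the region
\[
\{(t',x'):\ t_*\le t'\le t,\ \ \xi_1(t')\le x'\le\xi_2(t')\}
\]
we have $v\le y_1$. Since $\pa_tv-\pa_x^2v\le Mh(v)$, the maximum principle gives $v\le Y(t'-t_0)$ in this region. This contradicts $v(t,x)>Y(\sigma)$.
\end{proof}

We show next that a hot interval which appears too early makes $V$ too large. Given $n$ and $k\in\{n,n+1\}$, we call a pair $(s,D)$ {\em $k$-admissible} if
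\[
0<s\le T,\qquad
\sqrt s\,L(s)\le D\le\min\big\{\tau_{n-4/3}^{1/2},\ s\,\tau_{k-\delta}^{-1/2}\big\}.
\]
This implies $\tau_{k-\delta}\le s\le\tau_{n-4/3}$.

\begin{lemma}\label{ignition}
Assume \eqref{F}, $k\in\{n,n+1\}$ and $G_k\le0$. Let $(s,D)$ be $k$-admissible and $t\in[T-s,T-s/2]$. Then there is no interval $I\subset[-D,D]$ of length $\tau_{k-\delta}^{1/2}$ on which $v(t,\cdot)\ge\theta_k-\kappa_k$.
\end{lemma}

\begin{proof}
Suppose that $I$ is such an interval, with centre $x_0$. We use a spreading subsolution of the classical type \cite{AW}. Put
\[
\theta=\theta_k-\kappa_k,\qquad \xi_1=2\sqrt{\kappa_k\tau_k},\qquad
c=\frac{\sqrt{\kappa_k/\tau_k}}{\theta-\kappa_k},
\]
and define $W\in C^{1,1}(\R)$ by
\[
W(\xi)=\begin{cases}
\theta,&\xi\le0,\\
\theta-\xi^2/(4\tau_k),&0\le\xi\le\xi_1,\\
(\theta-\kappa_k)e^{-c(\xi-\xi_1)},&\xi\ge\xi_1.
\end{cases}
\]
Let $\underline v(t',x)=W(\xi)$ with $\xi=|x-x_0|-c(t'-t)$, for $t\le t'\le\hat t:=t+2D/c$. Admissibility and \eqref{scales} give $2D/c\ll s$, hence $\hat t\le T-s/4\le t_k$. We also have $\xi_1+c^{-1}\log\theta\ll|I|$. Therefore $\underline v(t,\cdot)\le1$ outside $I$, and $\underline v(t,\cdot)\le v(t,\cdot)$ on $\R$.

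Outside the layer $\{0\le\xi\le\xi_1\}$, the function $\underline v$ solves the heat equation. Inside it, since $c\xi_1\le1$ and by \eqref{h},
\[
\pa_{t'}\underline v-\pa_x^2\underline v=\frac{1+c\xi}{2\tau_k}\le\frac1{\tau_k}\le2h(\underline v).
\]
The layer is contained in $Z_n$, so $u\ge2$ at those of its points where $v<\underline v$. Hence $z=\underline v-v$ satisfies $\pa_{t'}z-\pa_x^2z\le Cz$ almost everywhere on $\{z>0\}$, with $C$ twice the Lipschitz constant of $h$ on $[0,\theta]$. Consequently $z\le0$.

Thus $v(\hat t,\cdot)\ge\theta$ on $[-D,D]$, and
\[
V(t_k)\ge V(\hat t)\ge\theta\big(1-2e^{-L(s)^2/4}\big)>\theta_k-1 .
\]
This contradicts $G_k\le0$.
\end{proof}

The last two lemmas together show that a cold interval stays cold for one more time step, apart from thin layers at its ends.

\begin{lemma}\label{step}
Assume \eqref{F}, $k\in\{n,n+1\}$ and $G_k\le0$. Let $(s,D)$ be $k$-admissible with $s\le\tau_{n-1-3\delta}$, and let
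\[
\tau_{k-\delta}\le\sigma\le\frac{s}{10M},\qquad d:=\sqrt\sigma\,L(\sigma)^2<\frac D5 .
\]
If $k=n+1$, assume in addition that $\sigma g_{n+1}\ge1$ or $\sigma\le\tau_{n+\delta}$. Suppose that $v(T-s,\cdot)\le b$ on $[-D,D]$, where $b\in[\theta_{n,1},\theta_{n,3}]$. Then
\[
v\le b+2Mg_n\sigma\qquad\text{on }[T-s,T-s+\sigma]\times[-D+5d,D-5d].
\]
\end{lemma}

\begin{proof}
Write $t_0=T-s$ and $L=L(\sigma)\sim n^q$. Let $j=n+1$ if $k=n+1$ and $\sigma\le\tau_{n+\delta}$, and let $j=n$ otherwise. In all cases \eqref{gate} gives $g_j\sigma\ll1$ and $\sigma\ge\tau_{j-\delta}$. By \eqref{h} there is a $\theta^\sharp\in(\theta_{j,7},\theta_j-\kappa_j)$ with $h(\theta^\sharp)=1/\sigma$, and
\begin{equation}\label{sharp}
h\le1/\sigma\ \text{ on }[\theta_{n,1},\theta^\sharp],\qquad
h\ge1/\sigma\ \text{ on }[\theta^\sharp,\theta_k].
\end{equation}
For $j=n+1$, the first inequality uses $2/\tau_n\le1/\sigma$. For $j<k$, the second uses $g_{n+1}\ge1/\sigma$.

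\smallskip
{\it Step 1. We have $v<\theta^\sharp$ on $P:=[t_0,t_0+\sigma]\times[-D+4d,D-4d]$.}
Let $\underline h$ be equal to $\kappa_j$ on $[0,\theta_{j,6})$, to $h$ on $[\theta_{j,6},\theta^\sharp]$, and to $1/\sigma$ on $(\theta^\sharp,\infty)$. It is nondecreasing, and $\underline h\le h$ on $[0,\theta_k]$. The function
\[
F(y)=\int_0^y\frac{dr}{\underline h(r)}
\]
is increasing and concave, with $F'\le1/\kappa_j$. Since $F(\theta^\sharp)-F(\theta_{j,6})\ge\kappa_j/g_j>3M\sigma$, there are $y_1>y_0>\theta_{j,6}>b$ with
\[
F(y_0)=F(\theta^\sharp)-3M\sigma,\qquad F(y_1)=F(\theta^\sharp)-2M\sigma .
\]
We have $y_1-y_0\ge M\sigma\kappa_j>2y_1e^{-L^4/4}$. The function $Y$ of Lemma \ref{plateau} satisfies $F(Y(\sigma))=F(y_1)+M\sigma$, so $Y(\sigma)<\theta^\sharp$.

Suppose that $v(t,x)\ge\theta^\sharp$ at some point of $P$. By Lemma \ref{plateau}, $v(t,\cdot)>y_0$ on an interval $J\subset[-D,D]$ of length $3d$. Let $x_0$ be its centre and put
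\[
\hat t=t+F(\theta_k)-F(y_0)\le t_0+(3M+2)\sigma\le T-s/2 .
\]
On $[t,\hat t\,]\times J\subset Z_n$ consider $z=F(v)-F(y_0)-(t'-t)+\phi$, where
\[
\phi(t',x')=2F(\theta_k)\exp\Big(\frac{t'-t}{\sigma}-\frac32L^2\Big)\cosh\frac{x'-x_0}{\sqrt\sigma}.
\]
The function $\phi$ solves the heat equation and exceeds $F(\theta_k)$ at the ends of $J$. So $z>0$ on the parabolic boundary.

At a first zero of $z$ we would have $v<\theta_k$, hence $u\ge2$. Replace $F$ by its supporting line at that value of $v$, with slope $1/\underline h(v)$. The resulting smooth function $\tilde z\ge z$ also has a first zero at that point, where therefore
\[
0\ge\pa_{t'}\tilde z-\pa_x^2\tilde z=\frac{u\,h(v)}{\underline h(v)}-1\ge1 .
\]
This is impossible, so $z>0$ throughout. At time $\hat t$, on the middle third of $J$, we obtain
\[
F(v)\ge F(\theta_k)-2F(\theta_k)e^{3M+1-L^2}\ge F(\theta_k)-\kappa_k\sigma=F(\theta_k-\kappa_k).
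\]
As $d\ge\tau_{k-\delta}^{1/2}$, this contradicts Lemma \ref{ignition}.

\smallskip
{\it Step 2.} Let $w=v-b-Mg_n(t-t_0)$, and note that $b+Mg_n\sigma\le\theta_{n,4}$. At a point of $P$ where $w>0$, either $v\le\theta_{n,7}$ and $h(v)=g_n$, or else $w\ge\kappa_n$ and $h(v)\le1/\sigma$ by Step 1 and \eqref{sharp}. Hence
\[
\pa_tw-\pa_x^2w\le\frac{M}{\kappa_n\sigma}\,w\qquad\text{on }P\cap\{w>0\}.
\]
Moreover $w\le0$ at time $t_0$, and $w\le\theta_k$ on $P$. By the maximum principle,
\[
w\le2\theta_k\exp\Big((1+Mn^2)\frac{t-t_0}{\sigma}-\frac{D-4d}{\sqrt\sigma}\Big)\cosh\frac{x}{\sqrt\sigma}
\qquad\text{on }P .
\]
For $|x|\le D-5d$, the right-hand side is at most $2\theta_k\exp(1+Mn^2-L^2)$. Since $L^2\sim n^{2q}$ and $q>1$, this is less than $\kappa_n\sigma\le Mg_n\sigma$.
\end{proof}

We will apply Lemma \ref{step} along {\em geometric subdivisions}. By this we mean finite sequences $s_0>s_1>\cdots$ with
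\[
\sigma_i:=s_i-s_{i+1}\in\Big[\frac{s_i}{20M},\frac{s_i}{10M}\Big].
\]
Any two positive numbers whose ratio is large enough can be joined by such a sequence. If it lies in $[\tau_{n+2},\tau_{n-2}]$, the numbers $d^{(i)}=\sqrt{\sigma_i}\,L(\sigma_i)^2$ satisfy
\begin{equation}\label{radii}
5d^{(i)}\le R(s_i)-R(s_{i+1}),\qquad \sum_i5d^{(i)}\le\tfrac12R(s_0),
\end{equation}
because $R$ carries one more power of $L$.

Consider now the condition
\begin{equation*}
G_j=0\quad\text{for }m\le j<n,\qquad G_n\le0.\tag{$A_n$}
\end{equation*}
Note that $(A_{n+1})$ implies $(A_n)$. Under this condition the total loss of fuel is summable.

\begin{lemma}\label{induction}
Condition $(A_n)$ implies \eqref{F} and
\begin{gather}
v(T-s,x)\le\theta_{n,2}\quad\text{for }|x|\le R(s)\text{ and }s\in\{\tau_{n-1+\delta},\,\tau_{n-3\delta}\},\label{C}\\
U(t_{n-1})-U(t_n)\le n^{-1-\eta}.\label{E}
\end{gather}
\end{lemma}

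\begin{proof}
We argue by induction on $n\ge m$. Since $U(0)=M$ and $\sum_{j\ge m}j^{-1-\eta}\le1$, the earlier instances of \eqref{E} and Lemma \ref{fuel} give \eqref{F}.

\smallskip
{\it Proof of \eqref{C}.} Let $s_0=T$ if $n=m$, and $s_0=\tau_{n-1-3\delta}$ otherwise. By the choice of $v_0$, or by \eqref{C} for $n-1$, we have $v(T-s_0,x)\le\theta_{n,1}$ for $|x|\le R(s_0)$. Take a geometric subdivision from $s_0$ to $\tau_{n-3\delta}$ which contains $\tau_{n-1+\delta}$. By \eqref{scales}, all pairs $(s_i,R(s_i))$ are $n$-admissible and $\sigma_i\ge\tau_{n-\delta}$. In view of \eqref{radii}, we can apply Lemma \ref{step} successively with $k=n$. The bound on $v$ increases altogether by at most $2Mg_ns_0$, which is less than $\kappa_n$ by \eqref{gate}.

\smallskip
{\it Proof of \eqref{E}.} Let $t=T-s\in(t_{n-1},t_n)$ and $v(t,x)>\theta_{n,7}$. We claim that $\xi=|x|/\sqrt s$ satisfies
\begin{equation}\label{far}
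e^{-(\xi+1)^2/4}\le C\eps_n .
\end{equation}
This is clear if $\xi\ge L(s)$. Otherwise we use \eqref{C} and apply Lemma \ref{plateau} with
\[
t_0=t_{n-1},\quad \sigma=\tau_{n-1+\delta},\quad D=2d=R(\sigma),\quad
y_0=\theta_{n,2},\quad y_1=\theta_{n,3}.
\]
Here $Y(\sigma)=\theta_{n,3}+Mg_n\sigma<\theta_{n,7}$ and $|x|+\sqrt s\le D-d$. So $v(t,\cdot)>\theta_{n-1}$ on an interval $I$ of length $\sqrt s$ with endpoint $x$. On $I$, the function $v(t,\cdot)$ exceeds the lower bound in \eqref{F} by at least $1$. That lower bound holds outside a set on which $\Psi_2(t,\cdot)$ has mass $\ll1$. Therefore
\[
\theta_n-1\ge V(t_n)\ge V(t)\ge\theta_n-1-5\eps_n+\int_I\Psi_2(t,y)\,dy .
\]
The last integral is at least $(4\pi)^{-1/2}e^{-(\xi+1)^2/4}$, which proves \eqref{far}.

By \eqref{far} we have $\xi^2/4\ge(\alpha-o(1))\log n$. So \eqref{dual} gives
\[
\Psi_1\le n^{-\alpha(\gamma-1)+o(1)}\,\Psi_2
\qquad\text{on }\{t_{n-1}<t<t_n,\ v>\theta_{n,7}\}.
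\]
Also $V(t_n)-V(t_{n-1})=\eps_n+G_n-G_{n-1}\le\eps_n$. The set $\{v>\theta_{n,7}\}$ thus contributes at most $n^{-\alpha\gamma+o(1)}$ to $U(t_{n-1})-U(t_n)$, and its complement is controlled by \eqref{low}. Since $\alpha\gamma>1+\eta$, we obtain \eqref{E}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
We first show that, if $G_j=0$ for $m\le j<k$, then
\begin{equation}\label{faces}
\lambda_k=0\ \Longrightarrow\ G_k<0,\qquad\qquad \lambda_k=1\ \Longrightarrow\ G_k>0 .
\end{equation}

{\it The case $\lambda_k=0$.} By \eqref{closed} and \eqref{low}, $V(t_k)-V(t_{k-1})<\eps_k/2$. Since $G_{k-1}\le\eps_k/2$, we get $G_k<0$.

\smallskip
{\it The case $\lambda_k=1$, $k=m$.} Here $v_0=\theta_m$ on $[2R(T),3R(T)]$. For $n=m$, estimate \eqref{F} holds and the pair $(T,3R(T))$ is $m$-admissible. So $G_m\le0$ would contradict Lemma \ref{ignition}.

\smallskip
{\it The case $\lambda_k=1$, $k=n+1>m$.} Here $g_{n+1}=1/\tau_{n-4\delta}$. Suppose that $G_{n+1}\le0$. Since $(A_n)$ holds, so do \eqref{F} and \eqref{C}. We apply Lemma \ref{step} with $k=n+1$ in two phases, starting from $b=\theta_{n,2}$ at $s_0=\tau_{n-1+\delta}$.

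In the first phase we use a geometric subdivision from $s_0$ to $\tau_{n-5\delta}$. We start with the radius $R(s_0)$ and subtract $5d^{(i)}$ at each step. By \eqref{radii} the radii stay in $[R(s_0)/2,R(s_0)]$. We have $\sigma_ig_{n+1}\ge1$, and all pairs are $(n+1)$-admissible because
\[
R(s_0)\ll\tau_{n-1-9\delta}^{1/2}\sim\tau_{n-5\delta}\,\tau_{n+1-\delta}^{-1/2}.
\]

In the second phase we go from $s=\tau_{n-5\delta}$ to $s=\tau_{n+\delta}$ in equal steps $\sigma\in[\tau_{n+2\delta},2\tau_{n+2\delta}]$. We start with the smaller radius $D_1=\tau_{n-1/2}^{1/2}$. Since $12\delta<1/2$, the total loss of radius is at most
\[
5L(\sigma)^2\,\tau_{n-5\delta}\,\tau_{n+2\delta}^{-1/2}\sim5L(\sigma)^2\,\tau_{n-12\delta}^{1/2}\ll D_1 .
\]
We have $\tau_{n+1-\delta}\le\sigma\ll\tau_{n+\delta}$, and all pairs are $(n+1)$-admissible because
\[
\sqrt s\,L(s)\ll D_1\ll\tau_{n-1+3\delta}^{1/2}\sim\tau_{n+\delta}\,\tau_{n+1-\delta}^{-1/2}.
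\]

Over both phases the bound on $v$ increases by at most $2Mg_ns_0\le\kappa_n$. Hence $v(t,x)\le\theta_{n,3}$ for all $t\in[t_{n-1},t_n]$ and $x\notin E_t$. By \eqref{tail} and \eqref{low}, $V(t_n)-V(t_{n-1})<\eps_n/2$. This gives $G_n<0$, whereas $G_n=0$. So \eqref{faces} is proved.

\smallskip
We conclude by a triangular form of the Poincar\'e--Miranda argument. Let $\lambda_n=0$ for $n>n_*$, and let $(\lambda_m,\dots,\lambda_{n_*})$ range over the unit cube. By \eqref{closed} the solutions are uniformly bounded on $[0,T]$, so Gronwall's lemma shows that each $G_n$ is continuous. By Brouwer's theorem, the map with components
\[
\lambda\longmapsto\min\big\{1,\max\{0,\lambda_n-G_n(\lambda)\}\big\},\qquad m\le n\le n_*,
\]
has a fixed point. At this point $G_n>0$ forces $\lambda_n=0$, and $G_n<0$ forces $\lambda_n=1$. A smallest index $k\in\{m,\dots,n_*\}$ with $G_k\ne0$ would therefore contradict \eqref{faces}.
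\end{proof}

\begin{remark}
The proof does not determine where or when a given flame is ignited. Away from the origin we use only $\mu\ge0$, $u\le M$, $v\ge1$ and the conservation of mass. In particular, the regions in which the fuel runs out need not be analyzed.
\end{remark}

\section{Proof of Theorem \ref{thm}}
It suffices to treat $N=1$. Fix $m$ as in Section \ref{S3} and so large that $8\sum_{n\ge m}n^{-2}<\eps$. Then, for every $\lambda$, the function $h_\lambda$ and the data have the properties listed in the theorem.

For $n_*\ge m$, let $\lambda^{n_*}$ be given by Proposition \ref{approx}, and let $v^{n_*}$ be the corresponding temperature. Since $\Psi_2(t,\cdot)$ is a probability density,
\begin{equation}\label{large}
\|v^{n_*}\|_{L^\infty((0,T)\times\Omega)}\ge\theta_{n_*}-1\longrightarrow\infty
\qquad\text{as }n_*\to\infty .
\end{equation}
Along a subsequence, $\lambda^{n_*}$ converges in each coordinate to some $\lambda$. The data then converge uniformly, and the rate functions converge to $h_\lambda$ in $C^1$ on bounded intervals.

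Let $(u,v)$ be the solution belonging to $\lambda$, and suppose that $T^*>T$. Then $v\le K$ on $[0,T]\times\Omega$ for some $K$. As long as $v^{n_*}\le K+1$ and $t\le T$, Gronwall's lemma bounds $\|u^{n_*}-u\|_\infty+\|v^{n_*}-v\|_\infty$ by a quantity which is independent of $t$ and tends to $0$ along the subsequence. By continuity in time, $v^{n_*}\le K+1$ on all of $[0,T]\times\Omega$ for large $n_*$ in the subsequence. This contradicts \eqref{large}. Hence $T^*\le T$. \qed

\section{Proof of Corollary \ref{cor}}
If $d_2>2d_1$, then $\beta_*<2$ and Theorem \ref{thm} applies with $\beta=2$. If $d_1<d_2\le2d_1$, then $\beta_*\ge2$ and $N(d_2-d_1)\le2d_1$, so Proposition \ref{crit} applies. If $d_2\le d_1$, then $\Gamma(d_2s,\cdot)\le(d_1/d_2)^{N/2}\Gamma(d_1s,\cdot)$. Duhamel's formula then gives the bound of \cite{MP},
\[
v\le\|v_0\|_\infty+(d_1/d_2)^{N/2}\|u_0\|_\infty ,
\]
and the solution is global. \qed

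\section{Proof of Proposition \ref{crit}}
We work in $\R^N$ with $d_2=1$ and $d_1=1/\gamma$, and we write $\beta=\beta_*$. Suppose that $T^*<\infty$. We shall bound $v(T,x_0)$ uniformly for $T\in(T^*/2,T^*)$ and $x_0\in\R^N$, which is a contradiction. After a translation, $x_0=0$. Constants may depend on the data and on $T^*$, but not on $T$ or $x_0$.

Testing the first equation with a cut-off function in space gives
\begin{equation}\label{morrey}
\int_I\int_{B_r(x)}\mu\le Cr^N
\qquad\text{for all balls and all intervals }I\subset(0,T^*)\text{ with }|I|\le r^2 .
\end{equation}
For $0<s\le T^*/8$ we split $v=\bar v+w$ on $[T-4s,T]$, where $\pa_tw-\Delta w=\mu$ and $w(T-4s)=0$. The next lemma shows that little heat is released where $w$ is large.

\begin{lemma}\label{Lp}
For every $p\in[2,\infty)$ and every ball $B$ of radius $\sqrt s$,
\[
\int_{T-s}^T\int_Bw^p\mu\le C_p\,s^{N/2}.
\]
\end{lemma}

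\begin{proof}
Only the bound on $u$ and the sign of $\mu$ are used, so by scaling we may assume $s=1$. We begin with a local form of the duality estimate of \cite{HMP,BFPR}. Given $\Theta\in C_0^\infty((T-4,T)\times2B)$, solve
\[
-\pa_t\Psi-\Delta\Psi=\Theta,\qquad\Psi(T)=0 .
\]
Then
\[
\iint w\Theta=\iint\mu\Psi=\int u(T-4)\Psi(T-4)+\iint u\,(\pa_t\Psi+d_1\Delta\Psi).
\]
On $3B$ we use the maximal regularity estimate $\|\pa_t\Psi\|_{p'}+\|\Delta\Psi\|_{p'}\le C_p\|\Theta\|_{p'}$; see \cite[Chapter IV]{LSU}. Outside $3B$ we use the Gaussian decay of the derivatives of $\Gamma$. Since also $\|\Psi(T-4)\|_1\le\|\Theta\|_1$, the right-hand side is at most $C_p\|\Theta\|_{p'}$. Thus
\begin{equation}\label{wp}
\int_{T-4}^T\int_{2B}w^p\le C_p .
\end{equation}

Next we use a functional of the type found in \cite{Ma,HY}. Let $\psi(u)=A+u+u^2$ and $z=A'+w$. Then
\[
\pa_t(\psi z^p)-\operatorname{div}J+Q=\mu\,\big(p\psi z^{p-1}-\psi'z^p\big),
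\]
where $J=d_1\psi'z^p\nabla u+p\psi z^{p-1}\nabla z$ and
\[
Q=2d_1z^p|\nabla u|^2+(1+d_1)p\psi'z^{p-1}\nabla u\cdot\nabla z+p(p-1)\psi z^{p-2}|\nabla z|^2 .
\]
We have $1\le\psi'\le1+2\|u_0\|_\infty$. For $A$ large, the quadratic form $Q$ is therefore positive definite and $|J|^2\le Cz^pQ$. With $A'=2p\,\psi(\|u_0\|_\infty)$, the right-hand side is at most $-\mu z^p/2$. Multiply by the square of a cut-off function which equals $1$ on $(T-1,T)\times B$ and vanishes on the parabolic boundary of $(T-2,T)\times2B$. Young's inequality gives
\[
\int_{T-1}^T\int_Bz^p\mu\le C\int_{T-2}^T\int_{2B}z^p,
\]
and \eqref{wp} completes the proof.
\end{proof}

Define $\Psi_1,\Psi_2,U,V$ as in Section \ref{S3}, now in $\R^N$. For large $k$ set
\[
V_k=V(T-4^{-k}),\qquad e_k=V_{k+1}-V_k,\qquad f_k=U(T-4^{-k})-U(T-4^{-k-1}).
\]
Then $e_k,f_k\ge0$, $\sum_kf_k\le\|u_0\|_\infty$ and $V_k\to v(T,0)$. By Duhamel's formula and \eqref{morrey}, $V_k\le Ck$. Fix $c_0>0$ with $K(3c_0)^\beta\le\log2$.

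\smallskip
{\it Step 1. There is a $k_0$ such that, if $V_k\le c_0k^{1/\beta}$ for one $k\ge k_0$, then $v(T,0)\le c_0k^{1/\beta}+1$.}
Take $s=4^{-k}$. For $t\in[T-2s,T]$,
\[
\bar v(t)=\Gamma(t)*v_0+\int_0^{T-4s}\Gamma(t-t')*\mu(t')\,dt' .
\]
Splitting the integral dyadically in $t-t'$ and using \eqref{morrey}, we find $\sqrt s\,|\nabla\bar v|+s|\pa_t\bar v|\le C$. Since $\bar v(T,0)=V_{k-1}\le V_k$, it follows for large $k$ that
\[
\bar v\le2c_0k^{1/\beta}\qquad\text{for }T-s\le t\le T,\quad|x|\le\sqrt s\log k .
\]
We split $e_k=\int_{T-s}^{T-s/4}\int\mu\Psi_2$ into three parts, covering $\R^N$ by balls of radius $\sqrt s$ with bounded overlap.
\begin{itemize}
\item The region $|x|>\sqrt s\log k$ contributes at most $Ce^{-c\log^2k}$, by \eqref{morrey}.
\item The set $\{w>c_0k^{1/\beta}\}$ contributes at most $Ck^{-3}$, by Lemma \ref{Lp} with $p=3\beta$.
\item On the rest, $v\le3c_0k^{1/\beta}$ and $\mu\le C2^k$, so the contribution is at most $C2^{-k}$.
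\end{itemize}
Hence $e_k\le k^{-2}$ if $k_0$ is large, and then also $V_{k+1}\le c_0(k+1)^{1/\beta}$. By induction, $e_j\le j^{-2}$ for all $j\ge k$, which proves the assertion.

\smallskip
{\it Step 2. Such a $k$ exists below a bound independent of $T$ and $x_0$.}
Let $\rho\ge1$ and $\xi=|x|/\sqrt{T-t}$. Where $\xi\le\rho$, we have $\Psi_2\le e^{(\gamma-1)\rho^2/4}\Psi_1$. By \eqref{morrey}, the set $\{\rho+i<\xi\le\rho+i+1\}$ contributes at most $C(\rho+i+1)^Ne^{-(\rho+i)^2/4}$ to $e_k$. Summing over $i\ge0$, we get
\[
e_k\le e^{(\gamma-1)\rho^2/4}f_k+C_1\rho^Ne^{-\rho^2/4}.
\]
After increasing $k_0$, we can choose $\rho$ for each $k\ge k_0$ so that the last term equals $\frac{c_0}{2\beta}k^{-1/\gamma}$. Then $\rho^2\le C\log k$. Since $1-1/\gamma=1/\beta$ and $N(\gamma-1)\le2$,
\[
e^{(\gamma-1)\rho^2/4}\le C\big(\rho^Nk^{1/\gamma}\big)^{\gamma-1}\le Ck^{1/\beta}\log k .
\]
Summation gives, for $k\ge k_0$,
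\[
V_k\le C+\frac{c_0}2k^{1/\beta}+C\sum_{k_0\le j<k}f_j\,j^{1/\beta}\log j .
\]
Suppose that $V_k>c_0k^{1/\beta}$ for all $k\in[k_0,n]$. We divide by $k^{1+1/\beta}\log k$, sum over these $k$ and exchange the two sums. This yields
\[
\frac{c_0}2\sum_{k=k_0}^n\frac1{k\log k}\le C+C\sum_jf_j\le C .
\]
The series on the left diverges, so $n\le C$. By Step 1, $v(T,0)\le C$. \qed

\end{document}
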